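\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Limit laws of ballistic excited random walks]
{A short proof of the limit laws of ballistic excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\delta$ be the expected total drift per site of an excited
  random walk on $\IZ$ with bounded i.i.d.\ stacks of cookies of
  either sign. Kosygina and Mountford proved that for $\delta\in(2,4]$
  the fluctuations of the walk are stable of index $\delta/2$, with a
  logarithmic factor in the scaling when $\delta=4$. We give a short
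  proof of their theorem. After a bounded correction of the generation
  sizes of the associated branching process, the characteristic
  function of its total progeny can be expanded by a telescoping sum
  and dominated convergence. No invariance principle, exit or
  overshoot estimate, or Tauberian theorem is needed.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main result}

An excited random walk (ERW) chooses each step according to the number
of visits it has made to its current site. In the model of Benjamini
and Wilson \cite{BW03} only the first visit produces a bias. Zerner
\cite{Ze05} allowed several random biases per site, Basdevant and
Singh \cite{BS08a}, \cite{BS08b} brought the branching process method
of \cite{KKS75} to the subject, and Kosygina and Zerner \cite{KZ08}
admitted biases in both directions. We work in this last setting.

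Fix $M\in\IN$. A cookie environment is an array
$\omega=(\omega_z(j))_{z\in\IZ,\,j\in\IN}$ with entries in $[0,1]$
such that $\omega_z(j)=1/2$ for $j>M$. Its law $\IP$ is subject to two
assumptions.
\begin{itemize}
\item[(A1)] The stacks $\omega_z(\cdot)$, $z\in\IZ$, are i.i.d.
\item[(A2)] Both $\IE\prod_{j=1}^M\omega_0(j)$ and
  $\IE\prod_{j=1}^M(1-\omega_0(j))$ are positive.
\end{itemize}
Given $\omega$, toss independent coins $B^{(z)}_j$, which show $1$ (a
success) with probability $\omega_z(j)$ and $-1$ (a failure)
otherwise. The ERW $(X_n)_{n\ge0}$ starts at $0$ and makes the step
$B^{(z)}_j$ on its $j$-th visit to $z$. We write $P$ for the law of
the coins and the walk averaged over $\omega$, and $\Rightarrow$ for
convergence in distribution. The behavior of the walk is governed by
\[
\delta=\IE\sum_{j=1}^M(2\omega_0(j)-1).
\]
The following law of large numbers, which defines the speed $v$, is
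the only result about ERWs that we shall use without proof.

\begin{theorem}[\cite{KZ08}]\label{lln}
  Assume (A1), (A2), and $\delta>2$. There is a constant $v>0$ such
  that $X_n/n\to v$ $P$-a.s. In particular, $X_n\to\infty$ $P$-a.s.
\end{theorem}

The central limit theorem for $\delta>4$ is also proved in
\cite{KZ08}. To describe the rest of the ballistic regime, for
$\alpha\in(1,2]$ and $b>0$ let $Z_{\alpha,b}$ be a stable random
variable with
\[
\log Ee^{iuZ_{\alpha,b}}=-b|u|^\alpha\Big(1-i\,\mathrm{sgn}(u)
\tan\frac{\pi\alpha}{2}\Big).
\]
Thus $Z_{2,b}$ is normal with mean $0$ and variance $2b$. Our purpose
is to give a simple proof of the main theorem of Kosygina and
Mountford.

\begin{theorem}[{\cite[Theorem 1.3]{KM11}}]\label{mainth}
  Assume (A1), (A2), and $\delta\in(2,4]$. Put $\alpha=\delta/2$,
  $T_n=\inf\{k\ge0\,|\,X_k=n\}$, and
  \[
  a_n=n^{2/\delta}\ \text{ if }\delta<4,\qquad
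  a_n=\sqrt{n\log n}\ \text{ if }\delta=4.
  \]
  There is a $b>0$ such that under $P$, as $n\to\infty$,
  \begin{align}
    \frac{T_n-v^{-1}n}{a_n}&\Rightarrow Z_{\alpha,b},\label{time}\\
    \frac{X_n-vn}{a_n}&\Rightarrow -v^{1+2/\delta}Z_{\alpha,b}.\label{pos}
  \end{align}
  The convergence \eqref{pos} remains true with $\sup_{k\le n}X_k$ or
  $\inf_{k\ge n}X_k$ in place of $X_n$.
\end{theorem}

The proof in \cite{KM11} goes through the exact tail asymptotics of
the total progeny of a branching process $V$. These are transferred
from a squared Bessel process by means of an invariance principle,
overshoot bounds, a multiscale analysis of exit probabilities, and
occupation time estimates. The method was developed further in
\cite{KZ14} and \cite{KP17}. For general processes with asymptotically
zero drift, the tails of such sums are determined in \cite{HMW13} up
to logarithmic factors, which is not enough for a limit law.

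Our argument is closest to that of \cite[Section 4]{BS08b}, which
treats non-negative deterministic cookies with $\delta\in(1,2]$. From
there we take the idea of building an approximate martingale out of a
solution of a Bessel-type equation and stopping it when $V$ dies
out. In \cite{BS08b} this is done for the Laplace transform. It is
preceded by a generating function analysis of $V$ and followed by
lengthy error estimates and a Tauberian theorem. When $\delta>2$ there
is an extra obstacle: the term of order $u^\alpha$ that we want in the
transform is smaller than the error of the martingale, which has order
$u$.

The new step is to sum $F(V_k)$ instead of $V_k$, where $F(x)=x+O(1)$
is chosen so that the error of order $u$ vanishes identically. This
change does not affect the limit law. The remaining error, divided by
$u^\alpha$ (by $u^2\log(1/u)$ if $\delta=4$), converges pointwise and
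is dominated. The correction $F$ is an instance of the classical use
of the Poisson equation for additive functionals; see \cite{JKO09} for
its role in other stable limit theorems. The positivity of $b$ comes
from the construction of harmonic functions in \cite{DKW13}. The tail
asymptotics of \cite[Theorems 2.1 and 2.2]{KM11} are neither used nor
reproved.

Section~\ref{bp} introduces $V$ and $F$ and states the two facts about
them that imply Theorem~\ref{mainth}, namely
Proposition~\ref{moments} and Theorem~\ref{progeny}. The test function
is constructed in Section~\ref{test}. Section~\ref{tools} contains
three lemmas on $V$ and the proof of
Proposition~\ref{moments}. Theorems~\ref{progeny} and~\ref{mainth} are
proved in Sections~\ref{pprog} and~\ref{pmain}. Two routine one-step
computations are carried out in the Appendix.

From now on $\delta\in(2,4]$ and $\alpha=\delta/2$. The letter $C$
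denotes a finite constant which may change from line to line. Neither
$C$ nor the constants in $O(\cdot)$ depend on $x$, $u$, or $n$, unless
we say that one of these is fixed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a branching process}\label{bp}

We recall the standard representation of $T_n$ (\cite{KKS75},
\cite{BS08a}, \cite{KM11}). Let $D_{n,z}$ count the steps from $z$ to
$z-1$ before $T_n$. Then
\begin{equation}\label{Tn}
  T_n=n+2\sum_{z=0}^nD_{n,z}+2\sum_{z<0}D_{n,z},
\end{equation}
and the last sum is a.s.\ bounded in $n$ because $X_k\to\infty$.

Let $0\le z<n$. Up to time $T_n$ the walk steps from $z$ to $z+1$
exactly $D_{n,z+1}+1$ times, and its last step from $z$ is one of
these. Hence $D_{n,z}$ is the number of failures in $B^{(z)}$ before
success number $D_{n,z+1}+1$. Since $D_{n,n}=0$ and the sequences
$B^{(z)}$ are i.i.d.\ under $P$,
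\begin{equation}\label{DV}
  (D_{n,n},D_{n,n-1},\dots,D_{n,0})\overset{\mathcal{D}}{=}
  (V_0,V_1,\dots,V_n),\qquad V_0=0,
\end{equation}
where $V$ is the Markov chain on $\{0,1,2,\dots\}$ which moves from
$x$ to the number of failures before success number $x+1$ in a fresh
copy of $B^{(0)}$. It is a branching process with migration. We write
$P_x$, $E_x$ for this chain started at $x$, and $Qg(x)=E_xg(V_1)$.

All we need to know about $V$ is in the next lemma, which is proved in
the Appendix.

\begin{lemma}\label{step}
  Let $\Delta=V_1-V_0$.
  \begin{itemize}
  \item[(i)] $E_x\Delta=1-\delta$ for $x\ge M$. For all $x\ge0$,
    $E_x\Delta^2=2x+O(1)$ and $E_x\Delta^4\le C(1+x)^2$.
  \item[(ii)] $P_x(V_1=0)>0$ for all $x\ge0$, and $P_0(V_1=x)>0$ for
    all $x\ge M$.
  \end{itemize}
\end{lemma}

Define
\[
w(x)=\frac{x^2}{2\delta-4},\qquad F=w-Qw.
\]
By Lemma~\ref{step}(i),
$E_xV_1^2-x^2=2xE_x\Delta+E_x\Delta^2=(4-2\delta)x+O(1)$, so that
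\begin{equation}\label{F}
  |F(x)-x|\le C\quad\text{for all integers }x\ge0.
\end{equation}
The lifetime, the total progeny, and the corrected total progeny are
\[
\sigma=\inf\{k\ge1\,|\,V_k=0\},\qquad S=\sum_{k=0}^{\sigma-1}V_k,\qquad
Y=\sum_{k=0}^{\sigma-1}F(V_k).
\]
To treat all $\delta\in(2,4]$ together, for $u>0$ we set
\[
\rho(u)=u^\alpha\ell(u),\qquad\text{where }\ \ell(u)=
\begin{cases}
  1,&\text{if }\alpha<2;\\ 1+\log^+(1/u),&\text{if }\alpha=2.
\end{cases}
\]

\begin{proposition}\label{moments}
  $E_0S<\infty$ and $E_0\sigma^2<\infty$.
\end{proposition}

\begin{theorem}\label{progeny}
  There is a $c>0$ such that
  \[
  \lim_{u\downarrow0}\frac{E_0e^{iuY}-1}{\rho(u)}
  =-c\Big(1-i\tan\frac{\pi\alpha}{2}\Big).
  \]
\end{theorem}

Note that $|S-Y|\le C\sigma$ by \eqref{F}. So $S-Y$ has finite
variance, and the correction will be invisible on the scale
$a_n\gg\sqrt n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
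\section{The test function and its properties}\label{test}

Lemma~\ref{step}(i) suggests comparing $Qg-g$ with
\[
Lg(x)=xg''(x)+(1-\delta)g'(x),\quad x>0.
\]
By convention, $Lg(0)=0$. For $x>0$ we have
$Lx^p=p(p-\delta)x^{p-1}$; in particular, $Lw(x)=-x$.

We need a bounded solution of $Lf=-iuxf$ with $f(0)=1$. For $t>0$ let
\[
q(t,s)=\frac{t^\alpha}{\Gamma(\alpha)}\,s^{-\alpha-1}e^{-t/s},\quad s>0.
\]
This is the inverse gamma probability density, and its mean is
$t/(\alpha-1)$. For $u>0$ put $f_u(0)=1$ and
\[
f_u(x)=\int_0^\infty e^{is}q(t,s)\,ds,\qquad t=\frac{ux^2}{4},\quad x>0.
\]
(This is the characteristic function of the area under the diffusion
with generator $L$, run from $x$ until it hits $0$. That
interpretation will not be used.) Since $t/(\alpha-1)=uw(x)$, we have
\begin{equation}\label{r}
  f_u=1+iuw+r_u,\qquad r_u(x)=\int_0^\infty(e^{is}-1-is)\,q(t,s)\,ds,
\end{equation}
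with $r_u(0)=0$. We shall use the elementary bounds
\begin{equation}\label{exp}
  |e^{is}-1-is|\le2\min\{|s|,s^2\}\le2|s|^\alpha,\qquad s\in\mathbb{R}.
\end{equation}

\begin{lemma}\label{f}
  The functions $f_u$ and $r_u$ are smooth on $(0,\infty)$ and have
  the following properties.
  \begin{itemize}
  \item[(i)] For $x\ge0$ we have $|f_u(x)|\le1$,
    $|f_u(x)-1|\le C\min\{1,ux^2\}$, and
    \[
    Lr_u(x)=-iux\,(f_u(x)-1).
    \]
  \item[(ii)] $|r_u^{(j)}(x)|\le C\rho(u)\,x^{\delta-j}$ for $x\ge1$
    and $j=0,1,2,3$.
  \item[(iii)] For each $x\ge0$, $r_u(x)/\rho(u)\to\kappa x^\delta$ as
    $u\downarrow0$, where $\kappa=-c_0(1-i\tan(\pi\alpha/2))$ for some
    $c_0>0$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Since $x\partial_x=2t\partial_t$, each $x^j\partial_x^jq$ equals $q$
  times a polynomial in $t/s$. Therefore, for each $j\ge0$,
  \begin{equation}\label{dq}
    |x^j\partial_x^jq|\le C_j\,t^\alpha s^{-\alpha-1}e^{-t/(2s)},
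  \end{equation}
  and we may differentiate under the integral sign.

  (i) The first bound is clear, and the second follows from
  $|e^{is}-1|\le\min\{2,s\}$. In the variable $t$ the operator $L$
  becomes $ux\,(t\partial_t^2+(1-\alpha)\partial_t)$, and direct
  differentiation gives
  \[
  t\,\partial_t^2q+(1-\alpha)\,\partial_tq
  =\Big(\frac{t}{s^2}-\frac{\alpha+1}{s}\Big)q=\partial_sq.
  \]
  Integration by parts in $s$ yields $Lf_u=-iuxf_u$. Now use \eqref{r}
  and $Lw=-x$.

  (ii) By \eqref{exp} and \eqref{dq},
  \[
  |x^jr_u^{(j)}(x)|\le Ct^\alpha\int_0^\infty\min\{s,s^2\}\,
  s^{-\alpha-1}e^{-t/(2s)}\,ds\le Ct^\alpha\ell(t).
  \]
  Indeed, for $\alpha<2$ the integral converges even without the
  exponential factor, and for $\alpha=2$ it is at most
  $1+\int_{t/2}^\infty y^{-1}e^{-y}\,dy$. For $x\ge1$ we have
  $\ell(t)\le\ell(u/4)\le C\ell(u)$, which proves (ii).

  (iii) Fix $x>0$, so that $t\to0$ and
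  $\rho(t)/\rho(u)\to4^{-\alpha}x^\delta$. If $\alpha<2$ then
  dominated convergence and a classical integral
  (\cite[Lemma 14.11]{Sa99}) give
  \[
  \frac{r_u(x)}{t^\alpha}\to\frac1{\Gamma(\alpha)}\int_0^\infty
  \frac{e^{is}-1-is}{s^{\alpha+1}}\,ds
  =\frac{\Gamma(-\alpha)}{\Gamma(\alpha)}\,e^{-i\pi\alpha/2}.
  \]
  The limit has the required form since $\Gamma(-\alpha)>0$ and
  $\cos(\pi\alpha/2)<0$. If $\alpha=2$ then $(e^{is}-1-is)s^{-3}$
  differs from $-(2s)^{-1}\mathbf{1}_{\{s<1\}}$ by an integrable
  function. Hence
  \[
  \frac{r_u(x)}{t^2}=-\frac12\int_t^\infty\frac{e^{-y}}{y}\,dy+O(1)
  =-\frac12\log\frac1t+O(1).\qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main tools}\label{tools}

The first lemma makes the comparison of $Qg-g$ with $Lg$ precise. It
follows from Taylor's formula and Lemma~\ref{step}(i); the details are
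in the Appendix.

\begin{lemma}\label{taylor}
  Let $p\in[1,4]$. Suppose that $g:[0,\infty)\to\mathbb{C}$ is smooth
  on $(0,\infty)$, $g(0)=0$, and $|g^{(j)}(x)|\le Hx^{p-j}$ for
  $x\ge1$ and $j=0,1,2,3$. Then for all integers $x\ge0$
  \[
  |Qg(x)-g(x)-Lg(x)|\le CH(1+x)^{p-3/2},
  \]
  where $C$ does not depend on $g$ or $H$.
\end{lemma}

We apply it first to powers. For $p\in[1,4]$ let
$d_p(x)=E_xV_1^p-x^p$. Then
\begin{equation}\label{dp}
  d_p(x)=p(p-\delta)x^{p-1}+O(x^{p-3/2}),\qquad x\ge1.
\end{equation}
By Lemma~\ref{step}(i) and induction, every $V_k$ has a finite fourth
moment. Summing conditional increments, we get
\begin{equation}\label{dynkin}
  E_xV_{n\wedge\sigma}^p=x^p+E_x\sum_{k<n\wedge\sigma}d_p(V_k),
  \qquad x\ge0.
\end{equation}
Here and below sums over $k$ start at $k=0$. The next two lemmas come
from \eqref{dynkin} with $p<\delta$ and with $p=\delta$. The former is
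the usual Lyapunov function argument, as in \cite{La63}.

\begin{lemma}\label{green}
  For each $p\in[1,\delta)$ there is a constant $C$ such that for all
  $x\ge0$
  \[
  E_x\sum_{k<\sigma}(1+V_k)^{p-1}\le C(1+x)^p.
  \]
\end{lemma}

\begin{proof}
  By \eqref{dp} there is a $c_1>0$ such that
  $d_p(y)\le-c_1(1+y)^{p-1}$ for all but finitely many $y$. The
  function $\pi(y)=P_y(V_1=0)$ is strictly positive, so
  \[
  d_p(y)\le-c_1(1+y)^{p-1}+C\pi(y)\quad\text{for all }y\ge0.
  \]
  Moreover, $E_x\sum_{k<\sigma}\pi(V_k)=\sum_kP_x(\sigma=k+1)\le1$.
  As the left side of \eqref{dynkin} is non-negative,
  $c_1E_x\sum_{k<n\wedge\sigma}(1+V_k)^{p-1}\le x^p+C$. Let
  $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
  Lemma~\ref{green} gives $E_x\sigma\le C(1+x)$ for $p=1$ and
  $E_0(\sigma+S)<\infty$ for $p=2$. By the Markov property,
  \[
  \tfrac12E_0\sigma^2\le E_0\sum_{k<\sigma}(\sigma-k)
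  =E_0\sum_{k<\sigma}E_{V_k}\sigma\le CE_0(\sigma+S)<\infty.\qedhere
  \]
\end{proof}

In the next proof, $h$ is constructed as in \cite[Lemma 5]{DKW13}, and
positivity is passed from large $x$ to $0$ as in
\cite[Section 3]{BS08b}.

\begin{lemma}\label{K}
  The constant $K=E_0\sum_{k<\sigma}d_\delta(V_k)$ is well defined,
  finite, and strictly positive.
\end{lemma}

\begin{proof}
  By \eqref{dp}, $|d_\delta(y)|\le C(1+y)^{\delta-3/2}$ for all
  $y\ge0$. Lemma~\ref{green} with $p=\delta-1/2$ then gives
  $E_x\sum_{k<\sigma}|d_\delta(V_k)|\le C(1+x)^{\delta-1/2}$. So we
  can let $n\to\infty$ in \eqref{dynkin}:
  \[
  h(x):=\lim_{n\to\infty}E_xV_{n\wedge\sigma}^\delta
  =x^\delta+E_x\sum_{k<\sigma}d_\delta(V_k)
  \ge x^\delta-C(1+x)^{\delta-1/2}.
  \]
  Choose $x\ge M$ with $h(x)>0$. By the Markov property,
  $E_0V_{(n+1)\wedge\sigma}^\delta\ge
  P_0(V_1=x)\,E_xV_{n\wedge\sigma}^\delta$. Hence
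  $K=h(0)\ge P_0(V_1=x)\,h(x)>0$ by Lemma~\ref{step}(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{progeny}}\label{pprog}

\textit{Step 1. A telescoping sum.} Let $V_0=0$ and set
\[
A_k=\sum_{j=0}^{k-1}F(V_j),\qquad W_k=e^{iuA_k}f_u(V_k),\qquad
\epsilon_u=Qf_u-e^{-iuF}f_u.
\]
Then $W_0=1$, $W_\sigma=e^{iuY}$, $|W_k|\le1$, and
\[
E_0(W_{k+1}-W_k\,|\,V_0,\dots,V_k)=e^{iuA_{k+1}}\epsilon_u(V_k).
\]
Since $E_0\sigma<\infty$, Fubini's theorem allows us to sum over
$k<\sigma$:
\begin{equation}\label{key}
  E_0e^{iuY}-1=E_0\sum_{k<\sigma}e^{iuA_{k+1}}\epsilon_u(V_k).
\end{equation}
By \eqref{r} and the definition of $F$ we have
$Qf_u-f_u=-iuF+Qr_u-r_u$. Therefore,
\begin{equation}\label{eps}
  \epsilon_u=(Qr_u-r_u)+iuF\,(f_u-1)-(e^{-iuF}-1+iuF)f_u.
\end{equation}

\textit{Step 2. The pointwise limit.} Fix an integer $x\ge0$ and let
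$u\downarrow0$. By Lemma~\ref{f}(i) and \eqref{exp}, the last two
terms of \eqref{eps} are $O(u^2)=o(\rho(u))$ at $x$. For the first
term we use Lemma~\ref{f}(iii) and dominated convergence, which
applies since $|r_u(V_1)|\le C\rho(u)V_1^\delta$ and
$E_xV_1^\delta<\infty$. We obtain
\begin{equation}\label{lim}
  \epsilon_u(x)/\rho(u)\to\kappa\,d_\delta(x).
\end{equation}

\textit{Step 3. Domination.} By the formula for $Lr_u$ in
Lemma~\ref{f}(i), the first two terms of \eqref{eps} add up at $x$ to
\[
(Qr_u-r_u-Lr_u)(x)+iu\,(F(x)-x)(f_u(x)-1).
\]
By Lemmas~\ref{f}(ii) and~\ref{taylor}, the first summand has modulus
at most $C\rho(u)(1+x)^{\delta-3/2}$. By \eqref{F} and
Lemma~\ref{f}(i), the second has modulus at most
$Cu(ux^2)^{\alpha-1}=Cu^\alpha x^{\delta-2}$. The last term of
\eqref{eps} is bounded by $2|uF(x)|^\alpha\le Cu^\alpha(1+x)^\alpha$,
by \eqref{exp}. Altogether,
\begin{equation}\label{dom}
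  |\epsilon_u(x)|/\rho(u)\le C(1+x)^\gamma,\qquad
  \gamma=\max\{\delta-3/2,\ \delta/2\}.
\end{equation}
Since $\delta>2$, we have $\gamma<\delta-1$. Thus
$E_0\sum_{k<\sigma}(1+V_k)^\gamma<\infty$ by Lemma~\ref{green}.

Now divide \eqref{key} by $\rho(u)$ and let $u\downarrow0$. The
factors $e^{iuA_{k+1}}$ have modulus $1$ and tend to $1$. By
\eqref{lim}, \eqref{dom}, and dominated convergence,
\[
\frac{E_0e^{iuY}-1}{\rho(u)}\to
\kappa\,E_0\sum_{k<\sigma}d_\delta(V_k)=\kappa K.
\]
This is the claim with $c=c_0K$, which is positive by
Lemma~\ref{K}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{mainth}}\label{pmain}

What remains is the renewal and inversion scheme of \cite{KKS75},
\cite{BS08b}, and \cite{KM11}.

\textit{Step 1. Sums over lifetimes.} Start $V$ at $0$ and cut its
path at the returns to $0$. This produces i.i.d.\ copies
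$(\sigma_j,S_j,Y_j)$, $j\ge1$, of $(\sigma,S,Y)$. Put $m=E_0\sigma$
and $\mu=E_0S/m$. Observe that $\sqrt n=o(a_n)$ and $a_n=o(n)$.

Let $J_n$ be deterministic integers with $J_n=n/m+o(a_n)$. For $u>0$,
$n\rho(u/a_n)$ tends to $u^\alpha$ if $\alpha<2$ and to $u^2/2$ if
$\alpha=2$. Set $b_0=c/m$ in the first case and $b_0=c/(2m)$ in the
second. Theorem~\ref{progeny} gives
\[
\big(E_0e^{iuY/a_n}\big)^{J_n}\to Ee^{iuZ_{\alpha,b_0}}
\]
for $u>0$, and by conjugation for $u<0$. That is,
$a_n^{-1}\sum_{j\le J_n}Y_j\Rightarrow Z_{\alpha,b_0}$.

By Proposition~\ref{moments} and the bound $|S-Y|\le C\sigma$, the
variable $Y$ is integrable and $S-Y$ has finite variance. Also
$E_0Y=0$, because $E_0e^{iuY}=1+o(u)$. So $\sum_{j\le J_n}(S_j-Y_j)$
has mean $\mu n+o(a_n)$ and variance $O(n)=o(a_n^2)$. We conclude that
\begin{equation}\label{sums}
  \frac1{a_n}\Big(\sum_{j\le J_n}S_j-\mu n\Big)\Rightarrow
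  Z_{\alpha,b_0}.
\end{equation}

\textit{Step 2. Hitting times.} Choose $\lambda_n=o(a_n)$ with
$\lambda_n/\sqrt n\to\infty$, and let
$J_n^\pm=\lfloor n/m\pm\lambda_n\rfloor$. Since $E_0\sigma^2<\infty$,
Chebyshev's inequality shows that
$\sum_{j\le J_n^-}\sigma_j\le n<\sum_{j\le J_n^+}\sigma_j$ with
probability tending to $1$. On this event
\[
\sum_{j\le J_n^-}S_j\le\sum_{k=0}^nV_k\le\sum_{j\le J_n^+}S_j.
\]
Both outer sums satisfy \eqref{sums}, hence so does the middle one. By
\eqref{Tn} and \eqref{DV},
\[
\frac{T_n-(1+2\mu)n}{a_n}\Rightarrow2Z_{\alpha,b_0}
\overset{\mathcal{D}}{=}Z_{\alpha,b},\qquad b=2^\alpha b_0.
\]
In particular, $T_n/n\to1+2\mu$ in probability. On the other hand,
$n/T_n=X_{T_n}/T_n\to v$ a.s. Thus $1+2\mu=v^{-1}$, and \eqref{time}
is proved.

\textit{Step 3. The position of the walk.} Write
$\overline X_n=\sup_{k\le n}X_k$ and
$\underline X_n=\inf_{k\ge n}X_k$. Fix $y\in\mathbb{R}$ and an integer
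$j\ge0$, and let $z_n=\lceil vn+ya_n\rceil$. Then
$a_{z_n+j}/a_n\to v^{2/\delta}$, and so
\[
\frac{n-v^{-1}(z_n+j)}{a_{z_n+j}}\to-v^{-1-2/\delta}y.
\]
Stable laws have no atoms. Hence \eqref{time} implies
\begin{equation}\label{max}
  P(\overline X_n<z_n+j)=P(T_{z_n+j}>n)\to
  P(-v^{1+2/\delta}Z_{\alpha,b}<y).
\end{equation}

Next, for $j\ge1$ the probability
\[
\beta_j=P\Big(\inf_{k\ge T_{z+j}}X_k<z\Big)
\]
does not depend on $z\ge0$ (this observation is from \cite{Ze05} and
\cite{KM11}). To see it, watch the walk from time $T_z$ on, and
replace each excursion below $z$ by a single pause at $z$. All these
excursions are finite, since $X_k\to\infty$. The resulting path,
shifted by $-z$, is a function of $(B^{(z)},B^{(z+1)},\dots)$, and the
function is the same for every $z$. The event in question says that
this shifted path pauses after it first reaches $j$, so its
probability does not depend on $z$. Taking $z=0$ and using $T_j\ge j$
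and $X_k\to\infty$, we see that $\beta_j\to0$ as $j\to\infty$.

Finally, $\underline X_n\le X_n\le\overline X_n$, and
$\overline X_n\ge z_n+j$ implies $T_{z_n+j}\le n$. So for large $n$
\[
P(\overline X_n<z_n)\le P(X_n<z_n)\le P(\underline X_n<z_n)
\le P(\overline X_n<z_n+j)+\beta_j.
\]
Let $n\to\infty$ and then $j\to\infty$. By \eqref{max} we obtain
\eqref{pos} for each of $\overline X_n$, $X_n$, and
$\underline X_n$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of the one-step estimates}

\begin{proof}[Proof of Lemma~\ref{step}]
  (i) We condition on the first $M$ tosses, as in \cite{BS08a} and
  \cite{KZ08}. Let $N$ be the number of successes among them, so that
  $2N-M$ has mean $\delta$. The later tosses are i.i.d., fair, and
  independent of the first $M$. If $V_0=x\ge M$, then $x+1-N\ge1$
  successes are still needed after toss $M$. Hence
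  $V_1=M-N+\sum_{j=1}^{x+1-N}\xi_j$, where the $\xi_j$ are i.i.d.\
  geometric variables with mean $1$ and variance $2$, independent of
  $N$. Thus
  \[
  \Delta=(M+1-2N)+\sum_{j=1}^{x+1-N}(\xi_j-1).
  \]
  The first term is bounded and has mean $1-\delta$. Given $N$, the
  second has mean $0$, variance $2(x+1-N)$, and fourth moment at most
  $C(1+x)^2$. This proves (i) for $x\ge M$. For the finitely many
  $x<M$ it suffices to note that $E_xV_1^4\le E_MV_1^4<\infty$.

  (ii) The chain moves from $x$ to $0$ if the first $\max\{x+1,M\}$
  tosses are successes. It moves from $0$ to $x\ge M$ if $x$ failures
  are followed by a success. Both events have positive probability by
  (A2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{taylor}]
  We may assume that $H=1$, so that $|g(y)|\le y^p\le y^4$ for all
  integers $y\ge0$. For $x<M$ each of $Qg(x)$, $g(x)$, and $Lg(x)$ is
  then bounded by a constant. Let $V_0=x\ge M$, $\theta=\Delta/x$, and
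  \[
  R=g(V_1)-g(x)-g'(x)\Delta-\tfrac12g''(x)\Delta^2.
  \]
  If $|\theta|\le1/2$, then $V_1$ is an integer in $[x/2,3x/2]$. In
  particular $V_1\ge1$, and Taylor's formula gives
  $|R|\le Cx^p|\theta|^3$. If $|\theta|>1/2$, then each of the four
  terms of $R$ has modulus at most
  $x^p(1+|\theta|)^4\le81x^p\theta^4$. By Lemma~\ref{step}(i),
  $E_x\theta^4\le Cx^{-2}$, and so $E_x|\theta|^3\le Cx^{-3/2}$. Hence
  $E_x|R|\le Cx^{p-3/2}$. The same lemma shows that
  \[
  Qg(x)-g(x)-Lg(x)=E_xR+\tfrac12g''(x)(E_x\Delta^2-2x)
  =E_xR+O(x^{p-2}).\qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BS08a}{\sc A.-L.\ Basdevant} and {\sc A.\ Singh} (2008).
On the speed of a cookie random walk.
\textit{Probab.\ Theory Related Fields} {\bf 141}, 625--645.

\bibitem{BS08b}{\sc A.-L.\ Basdevant} and {\sc A.\ Singh} (2008).
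Rate of growth of a transient cookie random walk.
\textit{Electron.\ J.\ Probab.} {\bf 13}, 811--851.

\bibitem{BW03}{\sc I.\ Benjamini} and {\sc D.B.\ Wilson} (2003).
Excited random walk.
\textit{Electron.\ Comm.\ Probab.} {\bf 8}, 86--92.

\bibitem{DKW13}{\sc D.\ Denisov, D.\ Korshunov} and {\sc V.\ Wachtel}
(2012). Tail behaviour of stationary distribution for Markov chains
with asymptotically zero drift. arXiv:1208.3066.

\bibitem{HMW13}{\sc O.\ Hryniv, M.V.\ Menshikov} and {\sc A.R.\ Wade}
(2012). Excursions and path functionals for stochastic processes with
asymptotically zero drifts. arXiv:1208.0620.

\bibitem{JKO09}{\sc M.\ Jara, T.\ Komorowski} and {\sc S.\ Olla}
(2009). Limit theorems for additive functionals of a Markov chain.
\textit{Ann.\ Appl.\ Probab.} {\bf 19}, 2270--2300.

\bibitem{KKS75}{\sc H.\ Kesten, M.V.\ Kozlov} and {\sc F.\ Spitzer}
(1975). A limit law for random walk in a random environment.
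\textit{Compositio Math.} {\bf 30}, 145--168.

\bibitem{KM11}{\sc E.\ Kosygina} and {\sc T.\ Mountford} (2011).
Limit laws of transient excited random walks on integers.
\textit{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 47},
575--600. arXiv:0908.4356.

\bibitem{KP17}{\sc E.\ Kosygina} and {\sc J.\ Peterson} (2017).
Excited random walks with Markovian cookie stacks.
\textit{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 53},
1458--1497.

\bibitem{KZ08}{\sc E.\ Kosygina} and {\sc M.P.W.\ Zerner} (2008).
Positively and negatively excited random walks on integers, with
branching processes.
\textit{Electron.\ J.\ Probab.} {\bf 13}, 1952--1979.

\bibitem{KZ14}{\sc E.\ Kosygina} and {\sc M.P.W.\ Zerner} (2013).
Excursions of excited random walks on integers. arXiv:1307.6830.

\bibitem{La63}{\sc J.\ Lamperti} (1963).
Criteria for stochastic processes II: passage-time moments.
\textit{J.\ Math.\ Anal.\ Appl.} {\bf 7}, 127--145.

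\bibitem{Sa99}{\sc K.\ Sato} (1999).
\textit{L\'evy processes and infinitely divisible distributions.}
Cambridge University Press, Cambridge.

\bibitem{Ze05}{\sc M.P.W.\ Zerner} (2005).
Multi-excited random walks on integers.
\textit{Probab.\ Theory Related Fields} {\bf 133}, 98--122.

\end{thebibliography}
\end{document}
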